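\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\mk}{{\min}_k(M)}

\begin{document}

\title{Completing an assignment by crossing cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linusson and W\"astlund found the mean and the Laplace transform of the
cost of completing a zero-cost $(k-1)$-assignment, when the nonzero costs
are independent and exponential with arbitrary rates.

We give a short direct proof of both formulas. It consists of a single
identity, which says that a growing ball first crosses any given cut
exactly once.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a nonnegative $m\times n$ matrix, and let
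$1\le k\le\min(m,n)$. By a $k$-\emph{assignment} we mean $k$ positions
lying in distinct rows and distinct columns. We write $\mk$ for the
smallest sum of entries over a $k$-assignment.

Exact results for random $M$ have mostly concerned independent
exponential entries of rate 1. Parisi's formula \cite{P98}
\[
\E[\mk]=1+\frac1{2^2}+\dots+\frac1{k^2}\qquad(m=n=k)
\]
was proved in \cite{LW04} and \cite{NPS05}. Laplace transforms were
computed for small $k$ in \cite{AS02}, and by a general recursion in
\cite{W26}. The case in which $M$ already has a $(k-1)$-assignment of
zeros was studied in \cite{CS02,LW00}.

For this last case Linusson and W\"astlund \cite{LW07} were able to allow
arbitrary rates. They expressed the mean and the Laplace transform of
$\mk$ through inverses in the incidence algebra of a poset of rectangles.
Their proof, the only one we know of, treats the two formulas by separate
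inductions on $k$. It relies on the lattice structure of the poset and on
a row deletion theorem from \cite{LW00}, and each inductive step rearranges
an alternating sum over chains.

The proof in this note needs none of these things. We regard $\mk$ as a
distance in a directed graph, so that the rectangles become cuts. For each
cut, conditioning on the entries outside it gives one linear equation, and
the matrix of these equations is precisely the one that is inverted in
\cite{LW07}.

The ingredients are classical. Enlarging an assignment along a shortest
augmenting path is a standard method, see \cite{EK72}. Kulkarni \cite{K86}
analyzed shortest paths with exponential arc lengths by following the set
of vertices reached at a given time, see also \cite{R12}. Our conditioning
is the usual hazard rate computation, and a version of it for a single
entry occurs in \cite[Theorem 2.10]{LW00}. What we add is the observation
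that applying it to a whole cut yields the formulas of \cite{LW07}.

We prove the formula for the expected value with an extra parameter $t$,
which costs nothing. The Laplace transform is then read off from it.
Statement numbers from \cite{LW07} refer to the arXiv version.

\section{Preliminaries}

Throughout, the entries of $M$ are independent. Those in a fixed set $Z$
of positions are zero, and for $e\notin Z$ the entry $M_e$ is exponential
with rate $\lambda_e\in(0,\infty)$. We assume that $Z$ contains a
$(k-1)$-assignment. After permuting rows and columns, it is
$(1,1),\dots,(k-1,k-1)$.

The following notions come from \cite{LW07}. A \emph{line} is a row or a
column. If $k-1$ lines cover $Z$, then the positions that they leave
uncovered form a \emph{critical rectangle}. The critical rectangles form a
poset $Q=Q_{k,Z}$, in which $R\le S$ means that the cover of $S$ has all
the columns of the cover of $R$, and the cover of $R$ has all the rows of
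the cover of $S$. For a set $R$ of positions outside $Z$ we put
$I(R)=\sum_{e\in R}\lambda_e$. The \emph{incidence algebra} of $Q$
consists of the matrices $h$ indexed by $Q$ such that $h(R,S)=0$ unless
$R\le S$. These matrices are triangular, so $h$ is invertible if its
diagonal entries are nonzero.

We turn $M$ into a directed multigraph with vertices $1,\dots,k-1$, a
source $\sigma$ and a sink $\tau$. The position $(i,j)$ becomes an arc of
length $M_{ij}$ from $i$ to $j$, where a row index $i\ge k$ is read as
$\sigma$ and a column index $j\ge k$ is read as $\tau$. A \emph{cut} is a
set $A$ of vertices that contains $\sigma$ but not $\tau$, and
$\partial A$ is the set of arcs leaving $A$. Note that $\partial A$ always
contains the arc $(k,k)$ from $\sigma$ to $\tau$.

In the matrix, $\partial A$ is the rectangle left uncovered by the lines
\[
\text{column $i$ if $i\in A$,}\qquad \text{row $i$ if $i\notin A$}
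\qquad(1\le i\le k-1).
\]
Any $k-1$ lines covering $Z$ are of this form, since each diagonal zero
needs a line of its own. Call $A$ \emph{critical} if $\partial A$ is
disjoint from $Z$. Then $A\mapsto\partial A$ identifies the critical cuts,
ordered by inclusion, with $Q$.

Let $d(v)$ be the length of a shortest path from $\sigma$ to $v$.

\begin{Lemma}\label{L:path}
We have $\mk=d(\tau)$.
\end{Lemma}

\begin{proof}
A simple path from $\sigma$ to $\tau$, together with the zeros $(i,i)$ at
the vertices $i$ that it misses, is a $k$-assignment whose cost is the
length of the path. Conversely, a $k$-assignment cannot be covered by
$k-1$ lines, so it has an arc leaving every cut. The set of vertices
reachable from $\sigma$ along its arcs is therefore not a cut, and must
contain $\tau$. Hence the assignment costs at least $d(\tau)$.
\end{proof}

For $x\ge0$ consider the ball $A_x=\{v:d(v)\le x\}$. It contains $\sigma$,
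and no arc of length zero leaves it. So Lemma \ref{L:path} gives
\begin{equation}\label{E:ball}
\mk>x\quad\Longleftrightarrow\quad A_x\text{ is a critical cut}.
\end{equation}

\section{The expected value}

For $t\ge0$ let $f_t$ be the element of the incidence algebra given by
\[
f_t(R,S)=I(R\cap S)+t\qquad(R\le S).
\]
Its diagonal is positive, so it is invertible. Put
\[
U(t)=\int_0^\infty e^{-tx}\,P(\mk>x)\,dx .
\]
Since $U(0)=\E[\mk]$, the case $t=0$ of the next theorem is
\cite[Theorem 3.1]{LW07}.

\begin{Thm}\label{T:expected}
For all choices of the rates and all $t\ge0$,
\begin{align}
U(t)&=\sum_{R\le S}f_t^{-1}(R,S)\label{E:inverse}\\
&=\sum_{R_1<\dots<R_u}(-1)^{u-1}
\frac{\prod_{i=1}^{u-1}\bigl(I(R_i\cap R_{i+1})+t\bigr)}
{\prod_{i=1}^{u}\bigl(I(R_i)+t\bigr)}.\label{E:chains}
\end{align}
The sums run over the intervals and the nonempty chains of $Q$,
respectively.
\end{Thm}

\begin{proof}
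We index $f_t$ by critical cuts. For each critical cut $A$ let
\[
w(A)=\int_0^\infty e^{-tx}\,P(A_x=A)\,dx,
\]
so that $U(t)=\sum_A w(A)$ by \eqref{E:ball}. We claim that for every
critical cut $B$,
\begin{equation}\label{E:key}
\sum_{A\subseteq B}w(A)\,f_t(A,B)=1,
\end{equation}
where $A$ runs over critical cuts. In other words, the row vector $w$ is
finite and satisfies $wf_t=(1,\dots,1)$. Multiplying by $f_t^{-1}$ and
adding the coordinates then gives \eqref{E:inverse}, and \eqref{E:chains}
is its expansion by Lemma \ref{L:inverse} below.

To prove the claim, fix $B$. For $e\in\partial B$, let $y_e$ be the length
of a shortest path within $B$ from $\sigma$ to the tail of $e$. These
numbers depend only on the entries outside $\partial B$. By considering
the first arc at which a path leaves $B$, we see that $A_x\subseteq B$ if
and only if $y_e+M_e>x$ for all $e\in\partial B$. Given the entries
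outside $\partial B$, this event has probability $e^{-H(x)}$, where
\[
H(x)=\sum_{e\in\partial B}\lambda_e\max(x-y_e,0).
\]

When $A_x\subseteq B$, the cut $A_x$ is critical, and all paths from
$\sigma$ of length at most $x$ stay within $B$. An arc $e\in\partial B$
then leaves $A_x$ exactly when $y_e\le x$. Hence
$I(\partial A_x\cap\partial B)=H'(x)$, the right derivative of $H$. It
follows that
\begin{align*}
\sum_{A\subseteq B}P(A_x=A)\,f_t(A,B)
&=\E\bigl[(t+H'(x))\,\mathbf 1_{\{A_x\subseteq B\}}\bigr]\\
&=\E\bigl[(t+H'(x))\,e^{-H(x)}\bigr].
\end{align*}
Multiply by $e^{-tx}$ and integrate. As everything is nonnegative, the
left side of \eqref{E:key} equals
\[
\E\int_0^\infty\bigl(t+H'(x)\bigr)\,e^{-tx-H(x)}\,dx .
\]
The integral is 1, because $H$ is continuous and piecewise linear with
$H(0)=0$ and $H(x)\ge\lambda_{(k,k)}x\to\infty$.
\end{proof}

\begin{Remark}
For $t=0$, the number $w(A)$ is the expected time during which the ball
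equals $A$, and $f_0(A,B)$ is the rate at which it escapes from $B$ during
that time. Thus \eqref{E:key} says that the ball escapes from $B$ exactly
once.
\end{Remark}

\section{The Laplace transform}

Write $L(t)=\E[e^{-t\,\mk}]$ for $t\ge0$. Taking expectations in the
identity $e^{-tT}=1-t\int_0^Te^{-tx}\,dx$ gives
\begin{equation}\label{E:laplace}
L(t)=1-t\,U(t).
\end{equation}
So Theorem \ref{T:expected} already determines the Laplace transform, with
no restriction on the rates. The formula of \cite[Theorem 4.1]{LW07} is
its partial fraction expansion. For $R\in Q$ let
$\phi(R,t)=I(R)/(I(R)+t)$.

\begin{Thm}\label{T:laplace}
Suppose that $Q$ is nonempty and that $I(R)\ne I(S)$ whenever $R<S$. Then
\[
L(t)=\sum_{R\in Q}a_Rb_R\,\phi(R,t),
\]
where $a_R$ and $b_R$ are the following sums over the chains ending and
starting at $R$:
\begin{align*}
a_R&=\sum_{R_1<\dots<R_s=R}(-1)^{s}\prod_{i=1}^{s-1}
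\frac{I(R_i\cap R_{i+1})-I(R)}{I(R_i)-I(R)},\\
b_R&=\sum_{R=R_s<\dots<R_u}(-1)^{u-s+1}\prod_{i=s+1}^{u}
\frac{I(R_{i-1}\cap R_i)-I(R)}{I(R_i)-I(R)}.
\end{align*}
Moreover,
\[
a_Rb_R=\Bigl(\sum_{S\le R}g_R^{-1}(S,R)\Bigr)
\Bigl(\sum_{S\ge R}g_R^{-1}(R,S)\Bigr).
\]
Here $g_R(R,R)=1$, while $g_R(S,S')=I(S\cap S')-I(R)$ for all other pairs
$S\le S'$. The inverse is taken on the subposet of elements comparable to
$R$, or on all of $Q$ if it exists there.
\end{Thm}

\begin{proof}
The term of a chain $R_1<\dots<R_u$ in \eqref{E:chains} has a numerator of
degree $u-1$ in $t$, and $u$ distinct linear factors in its denominator.
It is therefore a linear combination of the fractions $1/(I(R_s)+t)$. The
coefficient belonging to $R=R_s$ is found by deleting the factor $I(R)+t$
from the denominator and setting $t=-I(R)$. Since
$(-1)^{u-1}=(-1)^s(-1)^{u-s+1}$, the result is the term of
$R_1<\dots<R_s$ in $a_R$ times the term of $R_s<\dots<R_u$ in $b_R$. The
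two halves of a chain through $R$ can be chosen independently, so
$U(t)=\sum_R a_Rb_R/(I(R)+t)$. By \eqref{E:laplace},
\[
L(t)=\Bigl(1-\sum_R a_Rb_R\Bigr)+\sum_R a_Rb_R\,\phi(R,t).
\]
Every $k$-assignment meets every critical rectangle, and $Q$ is nonempty,
so $\mk>0$ almost surely. Thus $L(t)\to0$ as $t\to\infty$, and the
constant term vanishes.

Finally, Lemma \ref{L:inverse} shows that the two sums involving
$g_R^{-1}$ are $-a_R$ and $-b_R$.
\end{proof}

\begin{Remark}
The hypotheses of Theorem \ref{T:laplace} are implicit in \cite{LW07}, and
neither can be dropped. If $Q$ is empty, then $\mk=0$ by \eqref{E:ball}
and $L(t)=1$. The condition on the rates says exactly that the
denominators in $a_R$ and $b_R$ are nonzero, and without it there may be
no expansion in the $\phi(R,t)$. For instance, take $k=m=n=2$,
$Z=\{(1,1)\}$ and all rates 1. Then \eqref{E:chains} and \eqref{E:laplace}
give $L(t)=(t+4)/(t+2)^2$, which has a double pole.
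\end{Remark}

\section{A lemma on inverses}

We have used the familiar chain expansion of a triangular inverse. It is
also \cite[Lemma 5.1]{LW07}, and we include a proof for completeness.

\begin{Lemma}\label{L:inverse}
If $h$ lies in the incidence algebra of a finite poset and has nonzero
diagonal entries, then
\[
h^{-1}(R,S)=\sum_{R=R_1<\dots<R_u=S}(-1)^{u-1}
\frac{\prod_{i=1}^{u-1}h(R_i,R_{i+1})}{\prod_{i=1}^{u}h(R_i,R_i)}.
\]
\end{Lemma}

\begin{proof}
Call the right side $p(R,S)$. Then $p(R,R)h(R,R)=1$. For $R<S$, grouping
the chains by their last element $S'$ before $S$ gives
\[
p(R,S)\,h(S,S)=-\sum_{R\le S'<S}p(R,S')\,h(S',S).
\]
Hence $ph$ is the identity matrix.
\end{proof}

\begin{Remark}
The ball $A_x$, stopped when it reaches $\tau$, is a Markov chain of the
kind studied in \cite{K86}. From that point of view, \eqref{E:key} is the
Laplace transform of the forward equations, summed over the states
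$A\subseteq B$. The proof above avoids constructing the chain or verifying
the Markov property.
\end{Remark}

\end{document}
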